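\documentclass{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\numberwithin{equation}{section}
\swapnumbers \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\bdy}{\partial}
\newcommand{\td}{\widetilde}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Thin annuli and efficient triangulations of $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact, orientable, irreducible, $\bdy$--irreducible $3$--manifold with nonempty boundary, other than the $3$--cell, has a $0$--efficient triangulation in which each normal annulus is either essential or thin edge-linking. In particular, an an-annular manifold of this kind has a triangulation in which all normal annuli, compressible or not, are thin edge-linking. This settles a question left open by Jaco and Rubinstein. The triangulation can be constructed from any given one and has at most a constant times as many tetrahedra.
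\end{abstract}

\maketitle

\section{Introduction}

A normal annulus is \emph{thin edge-linking}, or simply \emph{thin}, if it is normally isotopic to the frontier of a small regular neighborhood of an edge. We show that in a well chosen triangulation these are the only normal annuli that do not reflect the topology of the manifold.

Jaco and Rubinstein \cite[Theorem 4.5]{JRa} proved that any triangulation of a compact, irreducible, $\bdy$--irreducible, an-annular $3$--manifold $M\ne\mathbb B^3$ with nonempty boundary can be modified to an \emph{annular-efficient} one. This means that the normal disks are vertex-linking and the \emph{incompressible} normal annuli are thin. They explain after the proof that their aim had been to make all normal annuli thin. The obstacle was the \emph{fat annulus}, a compressible normal annulus that joins two different boundary components and is not thin. The later treatment by Bryant, Jaco and Rubinstein \cite{BJR} also controls the closed normal surfaces parallel to the boundary. It too assumes that $M$ is an-annular and leaves the fat annuli.

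We eliminate the fat annuli, remove the hypothesis that $M$ is an-annular, and bound the number of tetrahedra.

\vspace{.125in}
\noindent{\bf Theorems \ref{main} and \ref{size}.} \emph{Suppose $M\ne\mathbb B^3$ is a compact, connected, orientable, irreducible, $\bdy$--irreducible $3$--manifold with nonempty boundary. Then $M$ has a triangulation, with one vertex in each boundary component and no others, in which
\begin{enumerate}
\item there are no normal $2$--spheres and every normal disk is vertex-linking,
\item every closed normal surface parallel to a boundary component is boundary-linking, and
\item every normal annulus is essential or thin.
\end{enumerate}
There is an algorithm that, given a triangulation of $M$ with $n$ tetrahedra, constructs such a triangulation with at most $Cn$ tetrahedra, where $C$ is a universal constant.}
\vspace{.125in}

Irreducibility and $\bdy$--irreducibility are necessary for (1) \cite[Proposition 5.15]{JR0}. The exception in (3) is also necessary, since an essential annulus can be normalized in any triangulation. We make no claim about normal tori other than (2), and the algorithm is an exhaustive search.

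In Section 2 we recall the barriers of \cite{JR0} and the cutting of a spine along a normal surface. The latter is due to Matveev \cite[Section 4.2]{Mat} and is dual to the crushing of \cite{JR0}.

In Section 3 we inflate a spine by adding walls that reach the boundary. This is a dual and more flexible form of the inflations of \cite{JRi}. Polyhedra of the resulting kind are close to the skeleta of Martelli and Petronio \cite{MP}. For an-annular manifolds, the properties of minimal spines that we need are essentially known \cite[Theorem 2.2.4]{Mat}, \cite[Theorem 4]{JRST}. We prove them without that hypothesis.

Section 4 contains the main argument. We order the boundary components and choose the spine, and then the walls at each component in turn, as economically as possible. A fat annulus is shown to improve one of these choices. Section 5 gives the bound and the algorithm.

\section{Triangulations, normal surfaces and spines}

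As in \cite{JR0, JRa}, a triangulation is made of oriented tetrahedra with orientation-reversing identifications, and its simplices need not be embedded. We call its $2$--simplices \emph{triangles} and keep the word \emph{face} for polyhedra. From now on $M\ne\mathbb B^3$ is compact, connected, orientable, irreducible and $\bdy$--irreducible, with boundary components $B_1,\dots,B_k$, $k\ge1$. No $B_l$ is a $2$--sphere.

\subsection{Normal surfaces}
We assume the basic theory. In particular, a normal surface is determined up to normal isotopy by its weights on the edges, and a null-homotopic normal curve in a one-vertex triangulation of a closed orientable surface is vertex-linking. The \emph{points}, \emph{arcs} and \emph{disks} of a normal surface are the components of its intersections with the edges, triangles and tetrahedra. A properly embedded annulus is \emph{essential} if it is incompressible and not parallel into $\bdy M$, and $M$ is \emph{an-annular} if it has no essential annulus.

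We use the barrier principle of \cite[Section 3]{JR0} in the following form.

\begin{lem}\label{barrier}
Suppose $M$ is triangulated. Let $K$ be a connected set that is the union of $B_l$ with an edge, with a normal surface, or with a normal surface and a subarc of an edge joining it to a vertex. If $K$ lies in an open collar of $B_l$, then $K$ lies in an open collar of $B_l$ whose frontier is a closed normal surface.
\end{lem}

Indeed, the frontier of a collar containing $K$ can be normalized in the complement of $K$, and each compression only splits off a $2$--sphere.

\subsection{Spines}
Our reference is \cite{Mat}. A compact polyhedron $Y\subset M$ is \emph{simple} if the link of each of its points in the interior of $M$ is a circle, a theta graph or the complete graph $K_4$, and $Y$ is a product near $\bdy M$. It is \emph{almost simple} if all links embed in $K_4$. Points with link $K_4$ are \emph{true vertices}. The rest of the singular set of a simple polyhedron consists of \emph{triple lines}, which are arcs or \emph{triple circles}. The components of the nonsingular set are the \emph{faces}. Along a triple line there are three \emph{wings}, separated by three \emph{sectors}.

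A \emph{spine} of $M$ is a polyhedron whose complement is an open collar of $\bdy M$. A regular neighborhood of a simple spine is a copy of $M$, and is an $I$--bundle over each face. So a two-sided simple closed curve in a face determines a properly embedded \emph{vertical annulus}.

A \emph{frame} in $B_l$ is a trivalent graph whose complement is an open disk. It has $2-2\chi(B_l)$ vertices. Suppose $\Lambda\subset B_l$ is a graph of valence at most three, and every loop in its complement is null-homotopic. Then $\Lambda$ contains a frame: take the component whose complementary regions are disks, delete edges that separate distinct regions, and prune.

\subsection{Cutting along normal surfaces}\label{cutting}
Suppose $M$ is triangulated and $X$ is a submanifold that has normal frontier and contains no vertex. The tetrahedra, triangles and edges meet $X$ in \emph{blocks}, \emph{regions} and \emph{segments}. We regard these as the $0$--, $1$-- and $2$--handles of a handle structure. The \emph{pattern} of a block is the graph with a node for each of its regions and an arc for each of its segments. The cones on the patterns fit together to form a polyhedron with regular neighborhood $X$.

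A block between parallel disks has a circle as its pattern, a truncated prism has a theta graph, and a truncated tetrahedron has $K_4$. So the polyhedron is simple and has at most one true vertex in each tetrahedron. When a truncated tetrahedron is cut along normal disks, there is a block with pattern $K_4$ exactly when none of the disks is a quadrilateral. We call it the \emph{central block}.

\section{Inflating spines}

\begin{defn}
An \emph{inflation} consists of a simple spine $P$ of $M$, frames $\Gamma_l\subset B_l$, and \emph{walls} $W_l=\Gamma_l\times[0,1)$ in some product structure on $M\setminus P$, such that the polyhedra
\[P_0=P,\qquad P_l=P\cup W_1\cup\dots\cup W_l\quad(1\le l\le k)\]
are simple.
\end{defn}

By general position, any initial part $P_0,\dots,P_s$ can be completed to an inflation.

Six germs of faces meet at a true vertex of $P_k$, and either zero, one, two or three of them lie in walls. Accordingly, the point is a true vertex of $P$, a crossing of a wall with a triple line of $P$, a crossing of walls on opposite sides of a face of $P$, or the foot of a vertex of a frame. Its \emph{level} is the least $l$ for which it is a true vertex of $P_l$. Its \emph{cost} is $3$ if exactly one germ lies in a wall, and $1$ otherwise. (The value $3$ matters only in Section 5.) Let $c_l$ be the total cost of the true vertices of level $l$. The \emph{complexity} of the inflation is $(c_0,c_1,\dots,c_k)$, ordered lexicographically. An inflation of least complexity is \emph{minimal}.

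A \emph{half-ball} on $B_l$ is a $3$--cell that meets $\bdy M$ in a disk of $B_l$.

\begin{lem}\label{extract}
Suppose $0\le s\le k$ and $Y\subset M$ is almost simple. Suppose the complement of a regular neighborhood of $Y$ consists of a half-ball on $B_l$ for each $l\le s$ and a collar of $B_l$ for each $l>s$. Then there is an inflation for which every true vertex of $P_s$ is a true vertex of $Y$. Moreover, if a germ at such a vertex belongs to a face of $Y$ that meets $B_l$, then it lies in $W_l$.
\end{lem}

\begin{proof}
Collapse $Y$ across free edges as far as possible. What remains is a graph together with a union $Y_0$ of closed faces of $Y$ that has no free edges and misses $\bdy M$. The links in $Y_0$ are subgraphs of $K_4$ without free ends, so $Y_0$ is simple. A regular neighborhood of $Y$ is homeomorphic to $M$ and is built from one of $Y_0$ by adding $0$-- and $1$--handles. The co-core of each $1$--handle cuts off a $3$--cell. Hence some component $P$ of $Y_0$ is a spine of $M$.

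Let $l\le s$. Identify $B_l$ with the corresponding boundary component of a thin regular neighborhood of $P$. This surface meets $Y$ in a graph $\Lambda$ of valence at most three. A loop in the complement of $\Lambda$ lies in a simply connected component of $M\setminus Y$, so it is null-homotopic in $B_l$. Thus $\Lambda$ contains a frame $\Gamma_l$. Take the part of $Y$ between $\Gamma_l$ and $P$, and extend it by a product to form $W_l$. Near $P$, the polyhedron $P_s$ is then contained in $Y$, which gives the first assertion. The second holds because a face of $Y$ that meets $B_l$ lies in the component of $M\setminus P$ containing $B_l$.
\end{proof}

Taking $s=0$, we see that the spine of a minimal inflation has the least number of true vertices among all almost simple spines of $M$. The next lemma adapts an argument of Matveev \cite[Section 2.2]{Mat}.

\begin{lem}\label{vertical}
Suppose $Y$ is a simple spine of $M$ with the least possible number of true vertices.
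\begin{enumerate}
\item If the vertical annulus over a curve $\gamma$ is inessential, then $\gamma$ bounds a disk in its face.
\item If $\gamma$ runs parallel to a triple circle in one of its wings, then the vertical annulus over $\gamma$ is essential.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $E$ be the annulus. It cuts off a submanifold $V$, as follows. If $E$ is parallel into $\bdy M$, let $V$ be the solid torus giving the parallelism. Otherwise $E$ is compressible, and its boundary curves bound disks $\delta_1,\delta_2\subset\bdy M$. If these are disjoint, let $V$ be the $3$--cell bounded by $E\cup\delta_1\cup\delta_2$. If $\delta_1\subset\delta_2$, let $V$ be bounded by $E$ and $\delta_2\setminus\delta_1$. In this last case, by irreducibility, $V$ becomes a $3$--cell when a collar of $\delta_1$ is attached.

In the second case we may replace $Y\cap V$ by a disk. In the other two, the closure of $M\setminus V$ is homeomorphic to $M$ and we may discard $Y\cap V$. Each operation gives an almost simple spine, so $Y\cap V$ has no true vertices.

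Let $\widehat Y$ be $Y\cap V$ with a disk attached along $\gamma$. In each case $H_1(\widehat Y)=0$. Since $M$ is orientable, the wings of a triple circle are either not permuted or permuted cyclically. The latter is impossible in $\widehat Y$, since collapsing the complement of a neighborhood of the circle to a point would map $H_1(\widehat Y)$ onto $\mathbb Z/3$. For similar reasons all faces of $\widehat Y$ are planar, and the graph of incidences between its faces and triple circles is a tree.

Suppose $\widehat Y$ has a triple circle, and take one farthest in this tree from the attached disk. Two of its wings are disk faces of $Y$, and they give a $2$--sphere component of $\bdy M$. So there is no triple circle, and $Y\cap V$ is a disk.

(2) Otherwise the wing is a disk by (1). The curves in the other wings are then null-homotopic, so their vertical annuli are compressible and these wings are disks too. Again $\bdy M$ would consist of $2$--spheres.
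\end{proof}

\begin{prop}\label{minimal}
A minimal inflation has the following properties.
\begin{enumerate}
\item In each $P_l$, a null-homotopic two-sided simple closed curve in a face bounds a disk in that face. No curve parallel to a triple circle in one of its wings is null-homotopic.
\item $P_k$ is dual to a triangulation $\T$ of $M$ with one vertex $v_l$ in each $B_l$ and no other vertices. The frontier $L_l$ of a small regular neighborhood of $B_l$ is normal.
\item Every closed normal surface in $\T$ parallel to $B_l$ is normally isotopic to $L_l$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $P$ this is Lemma \ref{vertical}. Suppose a disk in a face of $P$ has boundary disjoint from a wall. Then the whole disk misses that wall, because a frame is connected and lies in no disk. Also, each triple circle of $P_l$ is one of $P$. So (1) holds for every $P_l$.

(2) The components of $M\setminus P_k$ are open half-balls. A two-sided curve in a face can be pushed into one of them, so it is null-homotopic. By (1), all faces of $P_k$ are disks and there are no triple circles. Hence $P_k$ is dual to a triangulation, with one vertex for each half-ball. The edges in $\bdy M$ are dual to the faces of the walls. So a tetrahedron has no edge in $\bdy M$, one edge, two opposite edges, or the three edges of a triangle in $\bdy M$. It follows that $L_l$ is normal.

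We give each tetrahedron the level of its dual true vertex. Let $X_s$ be $M$ with small open neighborhoods of $v_1,\dots,v_s$ and of $B_{s+1},\dots,B_k$ removed. The polyhedron that Section \ref{cutting} associates with $X_s$ is $P_s$. The tetrahedra of level at most $s$ meet $X_s$ in truncated tetrahedra. The others meet it in truncated prisms, which follow the triple lines of $P_s$, or in blocks between parallel disks.

(3) Such a surface $S$ may be taken to lie in $X_0$. It cuts $X_0$ into a copy of $M$ and a product $R\cong B_l\times I$ between $S$ and $L_l$. Section \ref{cutting} gives a simple spine of each. By minimality, the spine of the copy of $M$ has a true vertex in every tetrahedron of level $0$. So the spine of $R$ has no true vertices.

Suppose the spine of $R$ has a triple circle. Two of its sectors face the same component of $\bdy R$. The vertical annulus in the wing between them is therefore inessential in $R$, contrary to Lemma \ref{vertical} applied to $R$. So every block of $R$ lies between parallel disks, and $S$ is normally isotopic to $L_l$.
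\end{proof}

We call the surfaces $L_l$ \emph{boundary-linking}.

\section{Normal annuli in a minimal inflation}

We now come to the main theorem.

\begin{thm}\label{main}
Let $\T$ be the triangulation dual to a minimal inflation of $M$. Then
\begin{enumerate}
\item $\T$ has no normal $2$--spheres and every normal disk is vertex-linking,
\item every closed normal surface parallel to a boundary component is boundary-linking, and
\item every normal annulus is essential or thin.
\end{enumerate}
\end{thm}

\noindent(Outline of proof.) Part (2) is Proposition \ref{minimal}. A barrier argument then handles everything except a compressible annulus $A$ joining $B_i$ to $B_j$, with $i<j$. For such an annulus we enlarge the collar of $B_j$ until it contains all of $A$ that runs alongside $B_j$. This disengages the rest of $A$ from the wall $W_j$. We cut $P_{j-1}$ along what remains and insert one disk. Minimality of $(c_0,\dots,c_{j-1})$ shows that this part of $A$ is the link of $v_i$ with a tube attached. Minimality of $c_j$ then determines the part in the collar.

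\subsection{Surfaces in a collar}

\begin{prop}\label{one}
Suppose $F$ is a normal $2$--sphere, a normal disk, or an inessential normal annulus with its boundary in one component of $\bdy M$. Then $F$ is a vertex-linking disk or the thin annulus about an edge in $\bdy M$.
\end{prop}

\begin{proof}
A disk cuts off a $3$--cell, and an annulus parallel into $\bdy M$ cuts off a solid torus. The boundary curves of a compressible annulus are vertex-linking, so they bound nested disks. Capping off the inner one shows that the annulus lies in a half-ball. A $2$--sphere bounds a $3$--cell, and we join it to a vertex by a subarc of an edge that meets it only at its end. In each case Lemma \ref{barrier} and Proposition \ref{minimal} allow us to assume that $F$ lies in the collar between $B_l$ and $L_l$, for some $l$.

In each tetrahedron, every disk of $F$ is then the frontier of a neighborhood of a simplex lying in $B_l$. Call the disk \emph{outermost} if no other disk of $F$ separates it from $L_l$ in that tetrahedron. This property can be read from any of its arcs not in $\bdy M$, so it passes to adjacent disks. As $F$ is connected, all its disks are outermost. Hence $F$ is the frontier of a regular neighborhood of a subcomplex $K\subset B_l$, and is homeomorphic to a regular neighborhood of $K$ in $B_l$.

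So $F$ is not a $2$--sphere. In a one-vertex triangulation no edge lies in a disk, and no two edges lie in an annulus, since no monogon or bigon is bounded by edges. Thus $K$ is the vertex or a single edge.
\end{proof}

\subsection{Annuli joining two boundary components}
Until the end of the proof of Theorem \ref{main}, $A$ is a compressible normal annulus with one boundary curve in $B_i$ and one in $B_j$, where $i<j$. Both curves are vertex-linking, and every loop in $A$ is null-homotopic in $M$.

Let $\Sigma$ be a surface normally isotopic to $L_j$, and let $Z$ be the collar between $\Sigma$ and $B_j$. A \emph{piece} of $Z$ is a component of its intersection with a triangle or a tetrahedron. We take $X=X_{j-1}$ to have $\Sigma$ as a component of its frontier, and choose the other deleted neighborhoods so small that they miss $A$.

\begin{lem}\label{position}
We can choose $\Sigma$ so that $A\cap Z$ is connected and the following holds. If a disk $\delta$ of $A$ meets a piece $c$ of $Z$ in a tetrahedron, then the points of $\delta$ on edges meeting $c$ lie in $c$, its other points lie outside $Z$, and $\delta\cap\Sigma$ is empty or a single arc.
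\end{lem}

\begin{proof}
Draw all normal arcs straight. Consider the positions of $\Sigma$, transverse to $A$, for which the points and arcs of $A$ lying entirely in $Z$ form a connected graph. A position close to $B_j$ is one of these. Choose one for which $Z$ contains as many points of $A$ as possible. Remove any circles of $A\cap\Sigma$ inside tetrahedra by innermost disk exchanges.

Each component of the intersection of $Z$ with a disk of $A$ now contains a point of $A$ on an edge, so $A\cap Z$ is connected. Since $A$ is planar, each component of $A\cap X$ has exactly one boundary curve in $\Sigma$. One component is an annulus reaching $B_i$, and any others are disks. We prove two facts about an arc of $A$ that has an end in a piece $c$ of $Z$ in a triangle.

(a) \emph{If its other end $p$ is on a side of the triangle that meets $c$, then $p\in Z$.} Otherwise, let $p'$ be the first point of $A$ beyond $c$ on that side. It lies outside $Z$. The arc starting at $p'$ cannot cross the given arc or return to the same side, so it ends in $c$. Moving $\Sigma$ past $p'$ keeps the graph connected and adds a point to it, contrary to our choice.

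(b) \emph{Its other end is not in a different piece $c'$.} Suppose it is, and let $\beta$ be the part of the arc between $c$ and $c'$. There is a segment $\sigma$ of an edge $e$, joining $c$ to $c'$, such that $\beta$ and $\sigma$ are opposite sides of a quadrilateral in the triangle. An arc of $A$ starting on $\sigma$ would end in $c$ or $c'$, contrary to (a). So $\sigma$ misses $A$. Taking $\beta$ nearest to $\sigma$, we may assume that the interior of the quadrilateral misses $A$.

The arc $\beta$ cuts off a disk from its component of $A\cap X$. Together with the quadrilateral, this disk shows that $\sigma$ is parallel into $\Sigma$. Hence $B_j\cup e$ lies in a collar of $B_j$. By Lemma \ref{barrier} some closed normal surface parallel to $B_j$ misses $e$. This contradicts Proposition \ref{minimal}, because $L_j$ meets $e$.

The lemma follows by applying (a) and (b) to the successive arcs of $\bdy\delta$.
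\end{proof}

Fix this $\Sigma$. The lemma describes the disks of $A\cap X$. Consider a truncated tetrahedron of $X$ with corners $x,y,z,w$. Suppose $\delta$ crosses $\Sigma$ at the corner $x$. Then, after relabeling, $\delta$ is a normal triangle at $y$ or a quadrilateral separating $xy$ from $zw$. In either case $\delta\cap X$ is obtained from a normal triangle at $y$ by pushing its point on $xy$ past the $x$ end of that edge. It meets $\Sigma$ in an arc that cuts off the end of $xy$. We say that this disk is \emph{anchored at $x$ about $xy$}. All other disks in the truncated tetrahedron are ordinary normal triangles and quadrilaterals.

In a truncated prism of $X$, each disk of $A\cap X$ is the product of an arc with an interval running along the triple line. In the remaining blocks of $X$, all disks are parallel to the two normal disks bounding the block.

The surface $\Sigma$ is tiled by those sides of faces of $P_{j-1}$ that face $B_j$.

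\begin{lem}\label{outside}
The surface $A\cap X$ is an annulus. Its boundary curve $\rho$ in $\Sigma$ bounds a disk $D\subset\Sigma$, which is a slightly shrunken copy of one side of a disk face $\varphi$ of $P_{j-1}$. The other side of $\varphi$ faces $v_i$, and $(A\cap X)\cup D$, pushed into $X$, is the vertex-linking disk of $v_i$.
\end{lem}

\begin{proof}
Let $F$ be any component of $A\cap X$, and let $\rho=F\cap\Sigma$. This curve is null-homotopic, so it bounds a disk $D\subset\Sigma$. If $F$ is a disk, then $F\cup D$ bounds a $3$--cell $N$. If $F$ is the annulus, then $F\cup D$ cuts off a half-ball $N$ containing $v_i$. Cut the blocks of $X$ along $F$, and call the resulting blocks \emph{outer} if they are not in $N$.

\smallskip
\noindent\emph{Step 1. A new polyhedron.} The outer blocks give a handle structure on the closure of $X\setminus N$. Add a $2$--handle along $\rho$, with core a copy of $D$ pushed into $Z$. The pattern of each outer block acquires an arc for each arc of $\rho$ on that block. We claim that each pattern is still a circle, a theta graph or $K_4$.

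Consider a truncated tetrahedron of $X$. Push each anchored disk back to a normal triangle. This gives disjoint ordinary normal disks, with the same number of blocks. A disk anchored at $x$ about $xy$ would cross one anchored at $z$ about $zy$. So the normal triangles at $y$ that come from anchored disks are all anchored at one corner $x$, and they are the disks nearest to $x$ along $xy$. Restoring them changes the patterns as follows.
\begin{itemize}
\item[-] The block at the $x$ end of $xy$ exchanges its segment on $xy$ for one arc of $\rho$.
\item[-] A block between two of these disks exchanges its segment on $xy$ for two arcs of $\rho$.
\item[-] The next block keeps its segment on $xy$ and gains one arc of $\rho$ parallel to it.
\end{itemize}
The first pattern is unchanged. The other blocks lie between parallel normal triangles at $y$, and their patterns change from circles to theta graphs. So the only possible pattern $K_4$ is that of the central block, which is present exactly when $F$ has no ordinary quadrilateral in the tetrahedron. The blocks in prisms are products, with patterns circles or theta graphs, and the remaining blocks have circles. This proves the claim.

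Coning the patterns and adding the core of the $2$--handle gives a simple polyhedron $Y$. Its true vertices correspond to the outer central blocks. If $F$ is the annulus, $Y$ satisfies the hypothesis of Lemma \ref{extract} with $s=j-1$, the half-ball on $B_i$ being $N$. If $F$ is a disk, we omit the face containing the core of the $2$--handle. This merges $N$ with the collar of $B_j$, and the same hypothesis holds.

\smallskip
\noindent\emph{Step 2. Every truncated tetrahedron of $X$ has an outer central block.} Lemma \ref{extract} gives a new inflation. Each of its true vertices of level less than $j$ comes from an outer central block, in a tetrahedron $\Delta$ of level less than $j$. Distinct true vertices come from distinct tetrahedra.

Suppose $\Delta$ has an edge in $B_l$. Then $l<j$, so no disk is anchored about this edge, and the central block has a segment on it. The corresponding face of $Y$ meets $B_l$, so it gives a germ in the new wall on $B_l$. Thus the new true vertex has, for each $l$, at least as many germs in the $l$--th wall as the old true vertex dual to $\Delta$. Its level is therefore at least that of the old one, and if the levels are equal its cost is no greater.

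If some tetrahedron of level less than $j$ had no outer central block, then $(c_0,\dots,c_{j-1})$ would decrease lexicographically. This contradicts minimality. In particular, $F$ has no ordinary quadrilaterals in the truncated tetrahedra of $X$.

\smallskip
\noindent\emph{Step 3. The disk $D$.} Since $\rho$ is null-homotopic, it does not run parallel to a triple circle, by Proposition \ref{minimal}. So it passes through a normal triangle of $\Sigma$ at a corner of some truncated tetrahedron. The arcs of $\rho$ cut such a triangle into corner parts, strips between parallel arcs, and a middle part. The middle part lies on the central block, so by Step 2 it is not in $D$.

Follow a part of $D$ along the prisms to the next such triangle. A strip continues to a strip or a middle part, and a corner part continues to a corner part or a middle part. Middle parts are excluded. So if $D$ contained a strip it would be a closed band of strips, and not a disk. Hence it contains a corner part, and $\rho$ runs parallel to one boundary curve of a tile, with $D$ on the side of that tile. By Proposition \ref{minimal}, the corresponding face $\varphi$ is a disk. Thus $D$ is the tile, slightly shrunk.

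\smallskip
\noindent\emph{Step 4. The surface $F$.} Pushing $F\cup D$ into $X$ turns the anchored disks into normal triangles. The result is a normal $2$--sphere or disk $F^*$ with no quadrilaterals in the truncated tetrahedra of $X$. By Proposition \ref{one}, $F^*$ is a vertex-linking disk. So $F$ is the annulus, and $F^*$ links $v_i$. As $F$ was an arbitrary component, $A\cap X=F$.

The sheet of $F^*$ coming from $D$ lies over $\varphi$. Its normal triangles cut off the ends away from $\Sigma$ of the edges that cross $\varphi$. So the other side of $\varphi$ faces $v_i$.
\end{proof}

It remains to determine $A\cap Z$. Let $\Gamma=W_j\cap\Sigma$, a copy of $\Gamma_j$. It cuts each disk of $\Sigma$ into one, two or three parts, each facing a corner of the tetrahedron at $v_j$. For $p\in\Sigma\setminus(\Gamma\cup\rho)$, let the \emph{depth} $d(p)$ be the number of disks of $A$ in the tetrahedron that separate $p$ from the corner it faces. If $p$ is in a triangle, this number can be read from the arcs in that triangle. So $d$ is locally constant, and it changes by one across $\rho$. If $p$ is on an edge, $d(p)$ counts the points of $A$ between $p$ and that end of the edge.

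Let $e\subset\Gamma$ be an edge of the graph $\Gamma\cup\rho$. The two sides of $e$ face the two ends of an edge of $B_j$. Let $m(e)$ be the number of disks of $A$ that separate a point of $e$ from both ends. Exactly two disks separate the ends from each other, so the depths on the two sides of $e$ add up to $2m(e)+2$. In particular, $m(e)$ does not depend on the point chosen.

\begin{lem}\label{walls}
If $e\subset\Gamma$ lies outside $D$ and has an end on $\rho$, then $m(e)=0$.
\end{lem}

\begin{proof}
Let $\Gamma^0$ be the union of the edges outside $D$ on which $m=0$. We claim that every loop in $\Sigma\setminus(\Gamma^0\cup D)$ is null-homotopic. This is clear if the loop misses the frame $\Gamma$. Otherwise it crosses $\Gamma$ only where $m\ge1$, and so $d\ge1$ all along it. At each point of the loop, take the nearest disk of $A$ that separates the point from the corner it faces. These disks fit together across the triangles of $\T$. They also agree on the two sides of $\Gamma$, since $m\ge1$. So the loop is homotopic into $A$, and the claim follows because $\Sigma$ is incompressible.

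Join the ends of $\Gamma^0$ on $\rho$ by a tree in $D$ of valence at most three. Every loop in the complement of the resulting graph is null-homotopic, so this graph contains a frame $\Gamma'$. Use $\Gamma'$ in place of $\Gamma_j$, keeping $P_{j-1}$.

The new wall has no crossings in $D$. Indeed, $D$ lies over the interior of $\varphi$, and the other side of $\varphi$ does not face $B_j$. So its crossings with the triple lines of $P_{j-1}$ and with itself are among those of $W_j$, with the same costs. The two frames have the same number of vertices. Finally, the edge $e$ crosses the boundary of $\varphi$ next to its end on $\rho$. If $m(e)\ge1$ this crossing has been removed and $c_j$ has decreased, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{minimal} and \ref{one}, it only remains to show that $A$ is thin.

The connected surface $A\cap Z$ lifts to the universal cover of $Z$. Fix one lift. Let $\td d$ be the depth function on the plane $\td\Sigma$ defined by counting only disks of this lift. Then $d(p)$ is the sum of the values of $\td d$ at the lifts of $p$.

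One boundary curve of the lift bounds a lift $\td D$ of $D$. The other links a lift of $v_j$. Let $H$ be the closure of the component of $\td\Sigma\setminus\td\Gamma$ facing this vertex. It is a disk, since no edge of $B_j$ is null-homotopic. The function $\td d$ is nonnegative and vanishes outside a compact set. It is locally constant off the two Jordan curves $\bdy H$ and $\bdy\td D$, and it changes by exactly one across each. Writing $\one_U$ for the indicator function of $U$, we have $\td d\equiv\one_H+\one_{\td D}\pmod2$.

We claim that $\td d=\one_H$ outside $\td D$. Suppose first that the two curves meet, and let $\eta$ be an arc of $\bdy H$ outside $\td D$ with its ends on $\bdy\td D$. It begins with a lift of an edge to which Lemma \ref{walls} applies. So the values of $\td d$ on the two sides of $\eta$ are $0$ and $1$. Every complementary region of the two curves outside $\td D$ borders such an arc, and the claim follows by parity. If the curves are disjoint, the claim is immediate, since $\bdy H$ cannot lie in $\td D$.

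Every complementary region inside $\td D$ borders $\bdy\td D$. So $\td d=1$ on $\td D\setminus H$, and $\td d$ is $0$ or $2$ on each component of $\td D\cap H$. Each such component corresponds to a face of $P_k$ contained in $\varphi$, and hence to an edge of $\T$ joining $v_i$ to $v_j$. Distinct components give distinct edges. Let $\mathcal E$ be the set of edges for which the value is $0$.

Now sum over lifts. Each end at $v_j$ of an interior edge carries exactly one point of $A\cap Z$, unless the edge crosses $\varphi$. An edge crossing $\varphi$ carries no such point if it is in $\mathcal E$, and two otherwise. By Lemma \ref{outside}, the points of $A\cap X$ are those of the link of $v_i$, less one on each edge crossing $\varphi$. So $A$ has the same weights as the union of the links of $v_i$ and $v_j$, except that it has weight $0$ on the edges of $\mathcal E$.

No triangle has two sides in $\mathcal E$, for its third side would have weight $2$, violating the triangle inequality. Therefore the frontier of a regular neighborhood of $v_i$, $v_j$ and the edges of $\mathcal E$ is normal. It has the same weights as $A$, so it is normally isotopic to $A$. Its Euler characteristic is $2-2|\mathcal E|$. Thus $\mathcal E$ is a single edge, and $A$ is thin.
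\end{proof}

Combining the theorem with \cite[Proposition 4.1]{JRa} gives the statement sought in that paper.

\begin{cor}
A compact, connected, orientable $3$--manifold with nonempty boundary, other than $\mathbb B^3$, has a $0$--efficient triangulation in which every normal annulus is thin if and only if it is irreducible, $\bdy$--irreducible and an-annular. \qed
\end{cor}

\section{The size of the triangulation}

Suppose $M$ has a triangulation with $n$ tetrahedra. All implied constants in this section are universal.

\begin{lem}\label{small}
The spine $P$ of a minimal inflation has at most $n$ true vertices, and $\sum_f(1+|\chi(f)|)=O(n)$, the sum being over its faces.
\end{lem}

\begin{proof}
The polyhedron dual to the given triangulation has $n$ true vertices. Delete faces, one at a time, to merge the $3$--cell about each interior vertex with a neighboring complementary component. The result is almost simple and has a regular neighborhood homeomorphic to $M$. So $c_0\le n$.

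Next to each triple circle of $P$, choose a vertical annulus in one of its wings. These annuli are disjoint, and they are essential by Lemma \ref{vertical}. Suppose two of them cobound a product region $V$. We could replace $P\cap V$ by an annulus, so $P\cap V$ has no true vertices. Capping its two boundary curves gives a polyhedron with $H_1=0$. As in the proof of Lemma \ref{vertical}, the faces of this polyhedron are planar and form a tree with the triple circles. If $V$ contained a triple circle, one of the three branches there would contain neither cap, and would end in a disk face attached to a triple circle. This contradicts Lemma \ref{vertical}. It follows that no three of the annuli are parallel, for the triple circle next to the middle one would lie in such a region $V$.

By Kneser--Haken finiteness \cite[Chapter III]{Jaco}, there are $O(n)$ disjoint, pairwise nonparallel essential annuli. (After normalizing, all but $O(n)$ complementary pieces are $I$--bundles, and at most $\dim H_1(M;\mathbb Z/2)=O(n)$ of these are twisted.) So $P$ has $O(n)$ triple circles, and hence $O(n)$ faces. Finally, $\chi(f)\le1$ for each face, and $\sum_f\chi(f)=\chi(M)+c_0$ has absolute value $O(n)$.
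\end{proof}

\begin{thm}\label{size}
There is a universal constant $C$ such that the triangulation of Theorem \ref{main} has at most $Cn$ tetrahedra. There is an algorithm that constructs such a triangulation from any given triangulation of $M$.
\end{thm}

\begin{proof}
Fix $l\ge1$. We bound $c_l$ by comparison with a particular wall added to $P_{l-1}$. For each face $f$ of $P$ with a side facing $B_l$, choose a graph $G_f\subset f$ of valence at most three that cuts $f$ into a disk and has $O(1+|\chi(f)|)$ ends and branch points. If the other side of $f$ faces $B_h$ with $h<l$, choose $G_f$ inside the graph along which $W_h$ is attached to $f$. This is possible because that graph cuts $f$ into disks, by the argument for Proposition \ref{minimal}.

The singular set of $P$ and the graphs $G_f$ pull back to a graph in $B_l$ whose complementary regions are disks. Choose a frame in this graph. Push it slightly into general position, keeping its strands parallel to the edges they follow. The resulting true vertices of level $l$ are of two kinds.
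\begin{itemize}
\item[-] A bounded number lie near each true vertex of $P$ with a corner facing $B_l$, each end or branch point of some $G_f$, and each vertex of an earlier frame that lies on some $G_f$.
\item[-] The others occur where a strand following a triple line of $P$ passes a point at which an earlier wall crosses that line. They have cost $1$. At each such point there is at most one for each sector facing $B_l$.
\end{itemize}
By minimality, $c_l$ is at most the total cost of these vertices.

Now sum over $l$. A true vertex has four corners, a face has two sides, and the frames have $O(n)$ vertices in all. So by Lemma \ref{small} the first kind contributes $O(n)$. Let $r$ be the number of true vertices of cost $3$ in the minimal inflation. At each of these, one of the three sectors is occupied by the wall that crosses there. So the second kind contributes at most $2r$. Therefore
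\[3r\le c_1+\dots+c_k\le O(n)+2r.\]
Hence $r=O(n)$, and $\T$ has at most $c_0+\dots+c_k=O(n)$ tetrahedra.

For the algorithm, observe when a triangulation of $M$ is dual to an inflation. This happens exactly when it has one vertex in each boundary component and no others, and every triangle with two sides in $\bdy M$ lies in $\bdy M$. Given an ordering of the boundary components, the complexity is read from the boundary edges of the tetrahedra.

List all triangulations of this combinatorial kind with at most $Cn$ tetrahedra, with all orderings of their boundary components. Irreducibility and $\bdy$--irreducibility are decidable, and so is the homeomorphism problem for Haken manifolds \cite[Chapter 4 and Theorem 6.1.1]{Mat}. So we can select the triangulations of $M$ from the list. By the bound just proved, one of least complexity is dual to a minimal inflation, and Theorem \ref{main} applies to it.
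\end{proof}

\end{document}
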